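\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mis}{\textsc{MIS}\xspace}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}

\title{Maximum Stable Set with a polylogarithmic exponent\\ in graphs with no long path of cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the Exponential Time Hypothesis (ETH), finding an independent set of size $k$ in an $n$-vertex graph cannot be done in time $f(k)n^{o(k)}$.
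Let $P_\ell(t)$ be the $\ell$-vertex path in which each vertex is replaced by a clique of size $t$.
Bonnet, Bousquet, Thomass\'e, and Watrigant conjectured that the problem is fixed-parameter tractable in $P_\ell(t)$-free graphs, and proved a special case of this for $\ell=4$.
We show that, for all fixed $\ell$ and $t$, it can be solved in time $f(k)n^{O(\log^{4\ell}k)}$.
Hence, assuming the ETH, no reduction from \textsc{Clique} with a polynomial or quasi-polynomial blow-up of the parameter can refute the conjecture.
We also obtain a dichotomy for $H$-free graphs when $H$ arises from a triangle-free graph $F$ by replacing each vertex by a clique of size at least two.
The exponent of $n$ is polylogarithmic in $k$ if $F$ is a disjoint union of paths, and otherwise it cannot be $o(\sqrt k)$ under the ETH.
\end{abstract}

\section{Introduction}\label{sec:intro}

In \textsc{Maximum Independent Set} (\mis), we are given an $n$-vertex graph and an integer $k$, and we look for $k$ pairwise non-adjacent vertices, that is, a \emph{stable} or \emph{independent} set of size $k$.
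Exhaustive search takes time $n^{k+O(1)}$.
In general graphs there is little to gain: the problem is $W[1]$-hard, and time $f(k)n^{o(k)}$ would contradict the ETH~\cite{CHKX}.
A central question is how far the exponent of $n$ drops when the input is \emph{$H$-free}, that is, has no induced copy of a fixed graph $H$.

\subparagraph*{Classical and parameterized complexity in $H$-free graphs.}
\mis stays NP-hard unless every component of $H$ is a path or a subdivided claw~\cite{Ale82}.
In the remaining cases there are quasi-polynomial algorithms.
This was proved by Gartland and Lokshtanov for paths~\cite{GL} (see also~\cite{PPR}), and by Gartland et al.\ in general~\cite{GLMPPR}.
Chudnovsky and Rz\k{a}\.zewski obtained polynomial time when an induced biclique is excluded as well~\cite{CR}.

Many more graphs $H$ come into play if we aim for a fixed-parameter tractable (FPT) running time $f(k)n^{O(1)}$.
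Let $F(t)$ be obtained from a graph $F$ by substituting a clique of size $t$ for each vertex.
Bonnet et al.~\cite{BBCTW} proved $W[1]$-hardness for most graphs $H$.
The connected ones that escape their reductions resemble paths or subdivided claws made of cliques.
They also gave FPT algorithms when $H$ is a disjoint union of cliques or $P_3(t)$.
Bonnet, Bousquet, Thomass\'e, and Watrigant~\cite{BBTW} then handled $P(1,t,t,t)$, which is $P_4(t)$ with one end clique reduced to a vertex, and proposed the following long-term goal.

\begin{conjecture}[\cite{BBTW}]\label{conj}
For all $\ell$ and $t$, \mis is FPT in $P_\ell(t)$-free graphs.
\end{conjecture}

The algorithms for $P_\ell$-free graphs do not carry over.
For $\ell,t\ge2$, the $P_\ell(t)$-free graphs include all triangle-free graphs, on which \mis is NP-hard.
For $\ell\ge5$ they also include every graph covered by two cliques.
So the FPT algorithm of Dreier, M\"ahlmann, and Siebertz~\cite{DMS} for graphs without large half-graphs and co-matchings does not apply either.
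We know of no earlier algorithm with exponent $o(k)$ even for $P_5(2)$-free graphs.
Our main result covers all values of $\ell$ and $t$ (smaller values than those below give subclasses).

\begin{theorem}\label{thm:main}
For all fixed $\ell\ge3$ and $t\ge2$, there is a computable function $f$ such that \mis can be solved in deterministic time $f(k)\,n^{O(\log^{4\ell}k)}$ in $P_\ell(t)$-free graphs, where $k\ge2$.
\end{theorem}

Theorem~\ref{thm:main} falls short of Conjecture~\ref{conj}, which asks for a constant exponent.
It is the parameterized counterpart of the quasi-polynomial bound for $P_\ell$-free graphs, and it gives the same kind of evidence.
Together with~\cite{CHKX}, it yields the following.

\begin{corollary}
Assume the ETH, and let $\ell\ge3$, $t\ge2$.
No FPT reduction from \textsc{$k$-Clique} to \mis in $P_\ell(t)$-free graphs keeps the new parameter below $2^{k^{1/(5\ell)}}$.
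\end{corollary}

It also separates the easy from the hard cases among substitutions of triangle-free graphs.

\begin{corollary}
Let $F$ be triangle-free and $t\ge2$.
If $F$ is a disjoint union of paths, then \mis can be solved in time $f(k)n^{(\log k)^{O(1)}}$ in $F(t)$-free graphs.
Otherwise it cannot be solved there in time $f(k)n^{o(\sqrt k)}$, unless the ETH fails.
\end{corollary}
\begin{proof}
In the first case $F(t)$ is an induced subgraph of some $P_\ell(t)$.
In the second case $F$ has an induced cycle of length at least four or an induced claw.
Then $F(t)$ contains that cycle or $T(1,2,2)$, the claw with two leaves replaced by edges.
For each of these graphs $H$, \cite[Section~2]{BBCTW} reduces $k\times k$ \textsc{Grid Tiling} to \mis in $H$-free graphs with parameter $O(k^2)$.
Under the ETH, \textsc{Grid Tiling} has no $f(k)n^{o(k)}$-algorithm~\cite[Theorem~14.28]{Cygan}.
\end{proof}

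\subparagraph*{Short descriptions of a hidden solution.}
Our algorithm extends partial solutions by one vertex at a time.
It keeps only those that a greedy procedure can rebuild from a few guessed vertices.
The work lies in proving that the lexicographically first solution $S$ is never lost.
We first pretend that vertices with too many neighbors in $S$, for suitable weightings of $S$, can be deleted.
This lets us order $S$ so that each prefix interacts only sparsely with the rest.
The algorithm cannot recognize those vertices, so we then show that a few more guesses make up for the deletion.

Several ingredients have known origins.
The greedy procedure imitates definable closure from model theory, and resembles the progressive exploration of Fabia\'nski et al.~\cite{FPST}.
Guessing the last step at which a greedy choice fails goes back to Farber~\cite{Farber} and Alekseev~\cite{Ale91}; see~\cite{BBCTW} for disjoint unions of cliques.
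Lemma~\ref{lem:separator} is a variant of the Gy\'arf\'as path argument~\cite{Gyarfas}.
Lemma~\ref{lem:bisect} uses multiplicative weights, and packs separators with small overlap as in~\cite{GL,CCLMS}.
The fact that biclique-free interactions are harmless comes from~\cite{BBTW}.

\subparagraph*{Organization of our results.}
Section~\ref{sec:prelim} gives the algorithm and reduces Theorem~\ref{thm:main} to a structural statement, Theorem~\ref{thm:description}.
Section~\ref{sec:thin} develops the main tool, a game played against cliques whose neighborhoods overlap.
Section~\ref{sec:layout} builds the order on $S$, and Section~\ref{sec:description} proves Theorem~\ref{thm:description}.
The function $f$ comes from a compactness argument, so the algorithm is of theoretical interest only.
The dependence of the exponent on $k$ arises solely from Lemma~\ref{lem:bisect} and the recursion in Theorem~\ref{thm:layout}.

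\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We write $[k]=\{1,\dots,k\}$, take logarithms in base $2$, and denote the independence number by $\alpha$.
Two disjoint vertex sets are \emph{complete} if all edges between them are present, and \emph{anticomplete} if none is.
They are \emph{homogeneous} if they are complete or anticomplete.
Two cliques of size at least two with no edge between them are automatically disjoint.
We fix $\ell\ge3$ and $t\ge2$.
Constants, including those hidden in $O(\cdot)$, may depend on $\ell$ and $t$ but never on $k$.

\subsection{Ramsey theorems}
We use three standard results~\cite{GRS}.
\begin{itemize}
\item If the $s$-subsets of an infinite set are finitely colored, then the coloring is constant on some infinite subset. In particular, if $\alpha$ is finite, every infinite vertex set contains an infinite clique.
\item (Product Ramsey theorem.) For all $d,s,c,n$ there is $N$ with the following property. If $K_1,\dots,K_d$ are sets of size $N$, and the tuples $(x_1,\dots,x_d)$ of $s$-subsets $x_e\subseteq K_e$ are $c$-colored, then the sets $K_e$ have $n$-subsets on which the coloring is constant.
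\item (Repeated bipartite Ramsey theorem.) Any $d$ cliques that are large enough in terms of $d$ and $n$ have pairwise homogeneous subcliques of size $n$.
\end{itemize}
Fix a constant $\tau\ge t$ such that any $\ell(\ell+2)$ cliques of size $\tau$ have pairwise homogeneous subcliques of size $t$.
A \emph{blob} is a clique of size $\tau$.

\begin{definition}
A \emph{chain} of length $n$ is a sequence $Q_1,\dots,Q_n$ of non-empty sets, each of at most $\ell+2$ blobs, such that:
\begin{itemize}
\item the graph on $\bigcup_aQ_a$ whose edges are the complete pairs is connected, and
\item every blob of $Q_a$ is anticomplete to every blob of $Q_b$ whenever $|a-b|\ge2$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:chain}
A $P_\ell(t)$-free graph has no chain of length $\ell$.
\end{lemma}
\begin{proof}
Shrink the blobs to pairwise homogeneous $t$-cliques.
The graph of complete pairs stays connected.
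A shortest path in it from $Q_1$ to $Q_\ell$ is induced and has at least $\ell$ vertices.
\end{proof}

\subsection{Closures}\label{sec:closures}
It is convenient to say ``infinite'' in place of ``larger than a suitable function of $k$''.
We therefore work with possibly infinite graphs; see~\cite{Hodges} for the basic model theory involved.
Let $\mathbb T_k$ be the first-order theory of linearly ordered graphs which states that:
\begin{itemize}
\item the graph is $P_\ell(t)$-free and has independence number exactly $k$, and
\item every non-empty vertex set definable with parameters has a first element.
\end{itemize}
The second item is a recursive scheme of axioms, true in every finite ordered graph.
It implies that non-empty definable sets of tuples have a lexicographically first element.

Let $G$ be a model of $\mathbb T_k$.
A \emph{partial solution} on $A\subseteq[k]$ is a tuple, indexed by $A$, of distinct pairwise non-adjacent vertices.
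Let $S=(s_1,\dots,s_k)$ be the lexicographically first partial solution on $[k]$, and $S_A$ its restriction to $A$.
We also treat tuples as vertex sets.

Two vertices have the same \emph{type} over a finite set $Z$ if they are equal, or if they both lie outside $Z$ and have the same neighbors in $Z$.
Types of tuples are taken coordinatewise.
Note that a vertex with the type of $s_i$ over $Z$ has no neighbor in $S\cap Z$.

Let $\M$ be a definable set of partial solutions and $Z$ a finite set.
Put $Z^{(0)}=Z$, and obtain $Z^{(r+1)}$ from $Z^{(r)}$ by adding
\begin{itemize}
\item the first vertex of each type over $Z^{(r)}$, and
\item the vertices of the lexicographically first member of $\M$ of each index set and each type over $Z^{(r)}$.
\end{itemize}
The size of $Z^{(r)}$ is bounded by a computable function of $|Z|$, $k$, and $r$.
The \emph{closure} of $Z$ is $\cl_\M(Z)=\bigcup_rZ^{(r)}$.
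We write $\cl$ for $\cl_\emptyset$.
The \emph{rank} $\rho(Y)$ of a finite set $Y$ is the least size of a set $Z$ with $Y\subseteq\cl(Z)$.
It counts the guesses needed to find $Y$.

\begin{observation}\label{obs:closure}
Let $Z$ and $V\subseteq\cl_\M(Z)$ be finite.
\begin{enumerate}
\item[(a)] $\cl(V)\subseteq\cl_\M(V)\subseteq\cl_\M(Z)$.
\item[(b)] If $v\notin\cl_\M(Z)$, then infinitely many vertices precede $v$ and have its type over $V$.
\item[(c)] Rank is monotone and subadditive, and $\rho(Y)\le|Y|$. If $\rho(Y)>\rho(Z)$, then $Y\not\subseteq\cl(Z)$.
\end{enumerate}
\end{observation}
\begin{proof}
The first element of a type is still first in its type over a larger set.
Thus one step of the closure is monotone, and (a) follows because $V\subseteq Z^{(r)}$ for all large $r$.
For each such $r$, the first vertex with the type of $v$ over $Z^{(r)}$ precedes $v$ and lies in $Z^{(r+1)}\setminus Z^{(r)}$.
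This gives (b).
Item (c) follows from (a).
\end{proof}

\subsection{The algorithm}
The rest of the paper proves the following statement.

\begin{theorem}\label{thm:description}
There is a constant $C$ such that for every $k\ge2$ and every $\aleph_1$-saturated model of $\mathbb T_k$, some linear order $\prec$ on $[k]$ has the following property.
Let $B$ be an initial segment of $\prec$, and let $\M$ be a definable set of partial solutions containing $S_A$ for all $A\subseteq B$.
Then $S_B\subseteq\cl_\M(Z)$ for some $Z$ of size at most $C\log^{4\ell}k$.
\end{theorem}

\begin{algorithm}[h]
\caption{Extend and prune, with depths $\mathbf r=(r_1,\dots,r_k)\in\mathbb N^k$.}\label{alg}
\begin{algorithmic}[1]
\State $\LL_0\gets\{\text{the empty tuple}\}$
\For{$j=1,\dots,k$}
\State extend the members of $\LL_{j-1}$ to partial solutions with one more index, in all ways
\State $\M_j\gets$ these extensions and all their restrictions; \quad $\LL_j\gets\emptyset$
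\For{each vertex set $Z$ with $|Z|\le C\log^{4\ell}k$}
\State compute $Z^{(r_j)}$ with respect to $\M_j$
\State add to $\LL_j$ all partial solutions with $j$ indices that lie in $Z^{(r_j)}$
\EndFor
\EndFor
\State accept if $\LL_k\neq\emptyset$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:description}]
For fixed $k$ and $\mathbf r$, the sets $\LL_j$ and $\M_j$ of Algorithm~\ref{alg} are first-order definable.
So acceptance is expressed by a sentence $\varphi_{\mathbf r}$.

Consider an $\aleph_1$-saturated model of $\mathbb T_k$, and let $B_j$ be the initial segment of $\prec$ of size $j$.
If $r_1,\dots,r_{j-1}$ ensure that $S_{B_{j-1}}\in\LL_{j-1}$, then Theorem~\ref{thm:description} applies to $B_j$ and $\M_j$.
Hence some $r_j$ ensures that $S_{B_j}\in\LL_j$.
Thus some $\varphi_{\mathbf r}$ holds.
Every model has an $\aleph_1$-saturated elementary extension, so every model satisfies some $\varphi_{\mathbf r}$.
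By compactness and completeness, $\mathbb T_k$ proves $\bigvee_{\mathbf r\in I}\varphi_{\mathbf r}$ for some finite set $I$.
We compute such a set from $k$ by enumerating proofs.

Given a finite input graph, order its vertices arbitrarily.
Run Algorithm~\ref{alg} on the subgraph induced by each initial segment, for each $\mathbf r\in I$.
An accepting run exhibits an independent set of size $k$.
Conversely, if such a set exists, then some initial segment has independence number exactly $k$.
That segment is a model of $\mathbb T_k$, so some run accepts.
With $c=C\log^{4\ell}k$, each set $\M_j$ has size at most $g(k)n^{c+1}$ for a computable $g$.
The total time is $f(k)n^{2c+O(1)}$.
\end{proof}

From now on $G$ is an $\aleph_1$-saturated model of $\mathbb T_k$.
Saturation is used only in the following form: if there are complete pairs of every finite size between two definable sets, then there is a complete pair of infinite sets between them.

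\section{Thin families of cliques}\label{sec:thin}

\subsection{Definition of the game}
A \emph{frame} is a finite vertex set $\Pi$ inducing a graph of maximum degree less than $\tau$.
Its elements are \emph{points}.
The main example is $S$.
A clique is \emph{uniform} if all its vertices have the same neighbors in $\Pi$.
These neighbors form its \emph{trace}, denoted by $\tr(\cdot)$.
Put $R=4\ell\tau\cdot8^\ell$.

\begin{definition}
Let $A\subseteq\Pi$, and let $Z$ be a finite vertex set.
\begin{itemize}
\item Uniform blobs $x$ and $y$ \emph{meet in $A$} if $\rho(\tr(x)\cap\tr(y)\cap A)\ge R$.
\item A list of uniform blobs, possibly with repetitions, is \emph{scattered in $A$} if no two of its entries meet in $A$.
\item A family of uniform blobs is \emph{$m$-thin} if no list of $m$ of its members is scattered in $\Pi$.
\item A uniform blob $x$ \emph{survives} $(Z,A)$ if there is a point $p\in A\setminus Z$ such that every vertex of $Z$ with a neighbor in $x$ is adjacent to $p$.
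\end{itemize}
\end{definition}
A blob whose vertices have the type of some $p\in A$ over $Z$ survives $(Z,A)$.
Survival is preserved when $Z$ shrinks or $A$ grows.

The \emph{game} on a family $H$ of uniform blobs starts with $A_0=\Pi$.
In round $b\ge1$, Prover names a finite vertex set $Z_b$.
Spoiler then \emph{moves} by giving a set $A_b\subseteq A_{b-1}$ and a list of $b+1$ members of $H$.
Each entry must survive $(Z_b,A_{b-1})$, and the list must be scattered in $A_b$.
In particular, Spoiler can \emph{play} any single survivor $x$, by giving $b+1$ copies of $x$ and $A_b=A_{b-1}\setminus\tr(x)$.

\begin{theorem}\label{thm:game}
For every $m$ there is $q=q(m)$, independent of $k$, $G$, and $\Pi$, with the following property.
On every $m$-thin family, Prover has a strategy that names only sets of rank at most $q$ and allows Spoiler fewer than $q$ moves.
\end{theorem}

\subsection{A strategy for Prover}
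Consider lists $F_1,\dots,F_b$ of uniform blobs and sets $A_1,\dots,A_b\subseteq\Pi$.
A \emph{record} of them consists of all vertices of these blobs and, for every two entries $x,y$ and every $a\le b$, a maximal subset of $\tr(x)\cap\tr(y)\cap A_a$ of rank at most $R$.
This subset has rank $R$ if $x$ and $y$ meet in $A_a$, and is the whole intersection otherwise.
The rank of a record is bounded in terms of the lengths of the lists.

\begin{lemma}\label{lem:sequence}
For all sequences of positive integers $m_1<m_2<\cdots$ and $n_1,n_2,\dots$ there is $N$, independent of $k$, $G$, and $\Pi$, such that no sequence $(F_b,A_b,Z_b)_{b\le N}$ satisfies the following.
\begin{enumerate}
\item[(1)] $\Pi=A_0\supseteq A_1\supseteq\cdots$, and $F_b$ is a list of $m_b$ uniform blobs scattered in $A_b$.
\item[(2)] $Z_1\subseteq Z_2\subseteq\cdots$, the set $Z_b$ contains a record of the rounds before $b$, and each entry of $F_b$ survives $(Z_b,A_{b-1})$.
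\item[(3)] No list of $n_a$ entries taken from rounds after $a$ is scattered in $A_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
In such a sequence, an entry of $F_b$ has fewer than $\tau$ points of $Z_b$ in its trace, since they are all adjacent to one point.
We derive three facts.
In the first two, $y$ is an entry of a round $b>a$.
\begin{enumerate}
\item[(F1)] \emph{$y$ is anticomplete to all but at most one entry of $F_a$.}

The point $p$ witnessing that $y$ survives lies in $A_a\setminus Z_b$.
By (1) and (2), it is in the trace of at most one entry of $F_a$.
The other entries lie in $Z_b$, so they have no neighbor in $y$.

\item[(F2)] \emph{If $Y\subseteq A_a\cap\tr(y)$ and $\rho(Y)\ge u\ge2\tau$, then $\rho(Y\setminus\tr(x))\ge u/4$ for all but at most one entry $x$ of $F_a$.}

For two entries $x,x'$, the set $Y\cap\tr(x)\cap\tr(x')$ lies in $Z_b\cap\tr(y)$.
Hence $u\le\rho(Y\setminus\tr(x))+\rho(Y\setminus\tr(x'))+\tau$.

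\item[(F3)] \emph{Let entries $x,x'$ of rounds after $a$ meet in $A_a$. Remove from $\tr(x)\cap\tr(x')\cap A_a$ the traces of at most $\ell$ entries that come from rounds later than both. What remains has rank at least $R-\ell\tau$.}

Each removal deletes fewer than $\tau$ points of the recorded subset of rank $R$.
\end{enumerate}

The \emph{pattern} of a sequence tells which entries are anticomplete, and gives the rank, capped at $R$, of each Boolean combination of the traces and the sets $A_a$.
There are finitely many patterns of each length.
If the lemma fails, K\H{o}nig's lemma gives an infinite pattern all of whose finite initial parts are realized.
We reason on this infinite pattern.
It satisfies (3) and (F1)--(F3), with $Y$ a Boolean combination and $u\le R$, because each instance of these involves finitely many rounds.

For $a<b$, call an entry $x$ of $F_b$ \emph{$(a,r)$-good} if there are pairwise anticomplete entries $x=x_1,x_2,\dots,x_r$, from increasing rounds, such that each \emph{junction}
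\[Y_i=\bigl(A_a\cap\tr(x_i)\cap\tr(x_{i+1})\bigr)\setminus\bigcup_{j\ne i,i+1}\tr(x_j)\qquad(1\le i<r)\]
has rank at least $R/4^r$.
We claim that for all $r\le\ell$ and $a\ge1$, the proportion of $(a,r)$-good entries of $F_b$ tends to $1$ as $b\to\infty$.

This is trivial for $r=1$.
Assume it for some $r<\ell$ and all $a$.
Suppose that, for some $a$ and $\eta>0$, infinitely many lists have a proportion at least $\eta$ of entries that are not $(a,r+1)$-good.
Let $n=n_a$ and $b_0=a$.
Choose such rounds $b_1<\dots<b_n$ in turn, each so large that $F_{b_i}$ has more than $2nr$ entries which are $(b_{i-1},r)$-good but not $(a,r+1)$-good.

For $i=n,n-1,\dots,1$, choose one of these entries $z_i$, and a sequence $W_i$ witnessing that it is $(b_{i-1},r)$-good.
For all $j>i$, we require that $z_i$ be anticomplete to the blobs of $W_j$, and that each junction of $W_j$ keep rank at least $R/4^{r+1}$ outside $\tr(z_i)$.
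These junctions lie in $A_{b_{j-1}}\subseteq A_{b_i}$.
So by (F1) and (F2) the requirements exclude at most $2nr$ entries, and the choice is possible.
By (3), some $z_i$ and $z_j$ with $i<j$ meet in $A_a$.
By (F3), $z_i$ followed by $W_j$ shows that $z_i$ is $(a,r+1)$-good.
This contradiction proves the claim.

Hence some actual sequence contains blobs $x_1,\dots,x_\ell$ as above, with junctions of rank at least $R/4^\ell=4\ell\tau2^\ell$.
Shrink $Y_i$ to rank exactly $4\ell\tau2^{\ell-i}$.
For $i=1,\dots,\ell-1$ we choose a point $p_i\in Y_i$ and a blob $y_i$.
Let $U_i$ be the union of $x_1,\dots,x_\ell$, of $y_1,\dots,y_{i-1}$, of the neighborhoods in $\Pi$ of $p_1,\dots,p_{i-1}$, and of the sets $Y_j$ with $j>i$.
Then
\[\rho(U_i)\le3\ell\tau+4\ell\tau(2^{\ell-i}-2)<\rho(Y_i).\]
So there is $p_i\in Y_i\setminus\cl(U_i)$.
Infinitely many vertices have its type over $U_i$, and we let $y_i$ be a blob among them.
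It is complete to $x_i$ and $x_{i+1}$, and anticomplete to the other $x_j$.
For $j>i$, the point $p_j\in U_i$ is not adjacent to $p_i$, so it has no neighbor in $y_i$.
Since $y_i\subseteq U_j$, the blob $y_j$ is anticomplete to $y_i$.
Thus $x_1,y_1,x_2,\dots,x_\ell$ induce $P_{2\ell-1}(\tau)$, a contradiction.
\end{proof}

We apply this lemma twice.

\begin{proof}[Proof of Theorem~\ref{thm:game}]
Let $H$ be $m$-thin.
We first show that there is $M=M(m)$ such that:
\begin{quote}
for every $A\subseteq\Pi$ there is a set $Z^A$ of rank at most $M$ for which no list of $M$ members of $H$ surviving $(Z^A,A)$ is scattered in $A$.
\end{quote}
Order $\Pi$ so that $A$ comes first.
Put $m_b=m+b$ and $Z_1=\emptyset$.
In round $b$, consider the lists of $m_b$ members of $H$ that survive $(Z_b,A)$.
If none is scattered in $A$, stop.
Otherwise choose such a list $F_b$ and an initial segment $A_b\supseteq A$ in which it is scattered, with $A_b$ as long as possible.
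By thinness $A_b\ne\Pi$.
Let $p_b$ be the next point.
Obtain $Z_{b+1}$ from $Z_b$ by adding a record of the rounds so far, the point $p_b$, and its neighbors in $\Pi$.

No later survivor has $p_b$ in its trace.
So a list of $m_b$ later entries scattered in $A_b$ would be scattered in $A_b\cup\{p_b\}$, against the choice of $A_b$.
This gives condition (3) of Lemma~\ref{lem:sequence} with $n_b=m_b$.
It also gives $A_{b+1}\subsetneq A_b$, since $m_{b+1}\ge m_b$.
Conditions (1) and (2) follow.
The process therefore stops at a round $b$ bounded in terms of $m$, and we take $Z^A=Z_b$.

Now consider the game itself.
In round $b$, Prover names the union of her previous set, a record of the previous moves, and $Z^{A_{b-1}}$.
All entries given after round $a$ survive $(Z^{A_a},A_a)$.
So the play satisfies (1)--(3) with $m_b=b+1$ and $n_a=M$.
Its length, and with it the rank of Prover's sets, is bounded in terms of $m$.
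\end{proof}

\subsection{Usage}
Suppose that a greedy procedure would find certain points if it could skip the members of some thin families.
The next lemma says that a few guesses replace this ability, however long the procedure is.

\begin{lemma}\label{lem:replay}
For every $m$ there is $c$ such that the following holds.
Let $H_1,\dots,H_h$ be $m$-thin families on a frame $\Pi$, let $p_1,\dots,p_n\in\Pi$, let $\M$ be definable, and let $Z$ be finite.
Suppose that for each $i$ there is a finite $V_i\subseteq\cl_\M(Z\cup\{p_1,\dots,p_{i-1}\})$ such that every infinite set of vertices that precede $p_i$ and have its type over $V_i$ contains a member of some $H_u$.
Then $\{p_1,\dots,p_n\}\subseteq\cl_\M(Z\cup W)$ for some $W$ of size at most $ch$.
\end{lemma}
\begin{proof}
Run one game on each $H_u$, with Prover following Theorem~\ref{thm:game}.
We maintain a set $W$ containing all the sets she has named.
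Call $i$ \emph{hard} if $p_i\notin\cl_\M(Z\cup W\cup\{p_1,\dots,p_{i-1}\})$.

While a hard index exists, let $i$ be the last one.
By Observation~\ref{obs:closure}(b), some blob $x$ of some $H_u$ consists of vertices with the type of $p_i$ over $V_i\cup W\cup\{p_1,\dots,p_{i-1}\}$.
Spoiler plays $x$ in game $u$.
We add to $W$ Prover's answer, the point $p_i$, and its neighbors in $\Pi$.
All hard indices are now smaller than $i$.

We check that playing $x$ is legal.
A blob played earlier was chosen for an index $i'>i$.
As $p_i\notin W$, the point $p_i$ is not adjacent to $p_{i'}$, so it is not in the trace of that blob.
Hence $p_i$ lies in Spoiler's current set and witnesses that $x$ survives.

There are at most $hq(m)$ moves in total.
At the end no index is hard, so all $p_i$ lie in $\cl_\M(Z\cup W)$.
Moreover $\rho(W)\le hq(m)(q(m)+\tau)$.
Replace $W$ by a set of size $\rho(W)$ whose closure contains it.
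\end{proof}

\section{A linear layout of the solution}\label{sec:layout}

Unless stated otherwise, the frame is now $S$.
We call the indices $i\in[k]$ \emph{colors} and identify $i$ with $s_i$.
Thus traces are subsets of $[k]$, and a set of colors has a rank.
Fix the constants
\[\varepsilon=\frac1{16(\ell+1)},\qquad\delta=\frac{\varepsilon}{\ell^2\tau},\qquad m_0=\lceil2/\delta\rceil,\qquad q=q(m_0).\]
A family $\HH$ of subsets of $[k]$ is \emph{thin} if every list of $m_0$ of its members has two entries whose intersection has rank at least $R$.
The uniform blobs with trace in $\HH$ then form an $m_0$-thin family.
By the game on $\HH$ we mean the game on that family, with Prover following Theorem~\ref{thm:game}.

\subsection{Filters}
\begin{definition}
A \emph{filter} $\Phi$ consists of a finite vertex set $Z(\Phi)$ and finitely many thin families.
Its \emph{rank} is $\rho(Z(\Phi))$, and its \emph{width} is the number of families.
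The \emph{domain} $D_i(\Phi)$ is the set of vertices that have the type of $s_i$ over $Z(\Phi)$ and whose trace is in none of the families.
\end{definition}
Domains are definable.
We write $\Phi+Y$ for the filter obtained by adding $Y$ to $Z(\Phi)$.

A blob \emph{sees} $j$ in $\Phi$ if it has infinitely many common neighbors in $D_j(\Phi)$.
There is an \emph{arc} $i\to j$ if $D_i(\Phi)$ contains an infinite clique all of whose blobs see $j$.
Both ends of an arc have infinite domains, and each color with an infinite domain has a loop.
Let $\Gamma(\Phi)$ be the underlying simple graph on $[k]$.
Adding vertices or families to $\Phi$ can only shrink the domains and delete edges of $\Gamma(\Phi)$.

A blob in $D_i(\Phi)$ is \emph{$\Phi$-typical of color $i$} if it is uniform and sees only $i$ and neighbors of $i$ in $\Gamma(\Phi)$.
By Ramsey's theorem, every infinite subset of $D_i(\Phi)$ contains an infinite uniform clique whose blobs all see the same colors.
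All these blobs are typical.

\begin{lemma}\label{lem:light}
Let $\Phi$ be a filter and $\sigma$ a probability measure on $[k]$.
By adding one thin family and a set of rank $O(1)$ to $\Phi$, we can ensure that $\sigma(\tr(v))<\delta$ for every vertex $v$ of every domain.
\end{lemma}
\begin{proof}
Take a maximal collection of disjoint sets of colors, each of rank less than $R$ and measure at least $1/m_0^2$.
Its union $E$ has rank at most $m_0^2R$.
Let $\HH$ consist of the sets $T\subseteq[k]\setminus E$ with $\sigma(T)\ge\delta$.
The measures of $m_0$ members of $\HH$ sum to at least $2$, so two of them intersect in measure at least $1/m_0^2$.
By maximality, this intersection has rank at least $R$.
Thus $\HH$ is thin, and we add $S_E$ and $\HH$ to $\Phi$.
\end{proof}

\subsection{Anchors}
A path in $\Gamma(\Phi)$ need not come from a path of cliques, because two cliques in one domain may be anticomplete.
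We repair this by making each infinite domain complete to a blob.
That blob must itself pass the filter, which makes it hard to find.

\begin{definition}
An \emph{anchoring} of $\Phi$ on $U\subseteq[k]$ is a filter $\Phi'=\Phi+Y$ with a set $\A$ of pairwise anticomplete blobs contained in $Y$, called \emph{anchors}, such that:
\begin{itemize}
\item each anchor is $\Phi$-typical of some color in $U$, and
\item each $j\in U$ with $D_j(\Phi')$ infinite lies in the trace of an anchor.
\end{itemize}
\end{definition}
An anchor with $j$ in its trace is complete to $D_j(\Phi')$.
Any other anchor has no neighbor in $D_j(\Phi')$.

\begin{lemma}\label{lem:anchor}
A filter of width $h$ has, on every $U$, an anchoring that increases its rank by $O((h+1)^2)$.
\end{lemma}
\begin{proof}
Start a game on each family of $\Phi$.
We maintain the set $Y$ made of $Z(\Phi)$, all sets named by Prover, and all anchors chosen so far.
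Let $A$ be the set of colors in the trace of no anchor.
We repeatedly apply the first rule that is available.
\begin{enumerate}
\item If in some game Spoiler has a move whose new set is $A$, he makes it and Prover answers.
\item If $D_i(\Phi+Y)$ is infinite for some $i\in A\cap U$, consider its first, second, third, \dots\ vertices. Choose a $\Phi$-typical blob of color $i$ among them, and make it an anchor.
\end{enumerate}
Since $A$ only shrinks, it is always contained in Spoiler's current sets.
A new anchor is anticomplete to the old ones, because $s_i$ is.
So Rule~2 applies at most $k$ times, while Rule~1 applies at most $hq$ times.
At the end we have an anchoring.

It remains to bound the rank.
Prover's sets contribute $O(h)$.
The applications of Rule~2 form at most $hq+1$ uninterrupted blocks.
We show that a block with anchors $a_1,\dots,a_n$ increases $\rho(Y)$ by $O(h+1)$.
The last anchor $a_n$ contributes at most $\tau$.

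Let $A$ now denote its value just before $a_n$ was chosen.
Then $\Pi'=S_A\cup a_1\cup\dots\cup a_{n-1}$ is a frame.
For each game $u$, let $H'_u$ be the set of blobs of its family that survive in its current position and are also uniform on $\Pi'$.
Rule~1 was not available, and the current round is at most $q$.
So no $q+1$ members of $H'_u$ are scattered in $A$.
Hence $H'_u$ is $(q+1)$-thin on $\Pi'$.

We apply Lemma~\ref{lem:replay} to the frame $\Pi'$ and the vertices of $a_1,\dots,a_{n-1}$, in this order.
We take $\M=\emptyset$, and for $Z$ the value of $Y$ at the start of the block.
For a vertex $p$ of an anchor of color $i$, let $V$ be the value of $Y$ just before that anchor was chosen.
Then $p$ has the type of $s_i$ over $V$, and only finitely many vertices of $D_i(\Phi+V)$ precede it.
So any infinite set of earlier vertices of this type contains a blob, uniform on $S\cup\Pi'$, whose trace on $S$ belongs to some family $u$ of $\Phi$.
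The point $s_i$ witnesses that this blob survives in game $u$, so the blob is in $H'_u$.
The lemma shows that $a_1,\dots,a_{n-1}$ contribute $O(h)$.
\end{proof}

Given an anchoring $(\Phi',\A)$ on $U$, define a graph $\Gamma^+$ on the colors $j\in U$ with $D_j(\Phi')$ infinite.
Two colors are adjacent if they are adjacent in $\Gamma(\Phi')$ or lie in the trace of a common anchor.

\begin{lemma}\label{lem:route}
Let $i$ and $i'$ lie in a component $C$ of $\Gamma^+$.
\begin{enumerate}
\item[(a)] There is a \emph{route} from $i$ to $i'$: a sequence of fewer than $\ell$ blobs, consecutive ones being complete, that starts at an anchor with $i$ in its trace and ends at an anchor with $i'$ in its trace. Each of its blobs is an anchor whose trace meets $C$, or is $\Phi'$-typical of a color in $C$.
\item[(b)] $\Gamma(\Phi)$ has a path from $i$ to $i'$ on at most $\ell+1$ colors.
\end{enumerate}
\end{lemma}
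\begin{proof}
By saturation, there is $n\ge2\tau$ such that two distinct colors are adjacent in $\Gamma(\Phi')$ whenever their domains contain two complete $n$-sets.

For each arc $e=(j\to j')$ of $\Phi'$ inside $C$, loops included, take a very large finite clique $K_e\subseteq D_j(\Phi')$ whose blobs are typical and see $j'$.
For each blob $x\subseteq K_e$, choose a clique $L_e(x)\subseteq D_{j'}(\Phi')$ that is complete to $x$ and whose blobs are typical.
All cliques $L_e(x)$ have the same size, large in terms of $n$ and $k$.
Color a tuple $(x_e)_e$ of blobs $x_e\subseteq K_e$ by the adjacencies among the vertices of all the $x_e$ and $L_e(x_e)$, each set being listed in increasing order.
By the product Ramsey theorem, we can shrink each $K_e$ to size $n$ so that this coloring is constant.

Let $e\ne e'$, and let $v\in x\cup L_{e'}(x)$ for a blob $x\subseteq K_{e'}$.
The adjacency of $v$ to a vertex of $x_e$ depends only on the position of that vertex in $x_e$.
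The $\tau$-th vertex of $K_e$ can take every position.
Hence $v$ is adjacent to all of $K_e$ or to none of it.
In particular, $K_e$ and $K_{e'}$ are homogeneous.
Now fix the blobs $x_e$.
By the pigeonhole principle and the bipartite Ramsey theorem, shrink each $L_e(x_e)$ to a clique $L_e$ of size $n$ that is homogeneous to $K_{e'}$ and $L_{e'}$ for all $e'\ne e$.
Pick a blob $y_e\subseteq L_e$.

The blobs $x_e$, $y_e$, and the anchors whose trace meets $C$, are pairwise homogeneous.
Their graph of complete pairs is connected: $x_e$ is complete to $y_e$, each $j\in C$ is the color of some $x_e$, and the blobs $x_e,y_e$ of color $j$ are complete to all anchors with $j$ in their trace.
This graph is $P_\ell$-free, so a shortest path between suitable anchors proves (a).

For (b), list $i$, the colors of the blobs of this route, and $i'$.
We check that consecutive colors are equal or adjacent in $\Gamma(\Phi)$.
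For two blobs that are not anchors, this follows from the arc $e$ if they are $x_e$ and $y_e$, and from the choice of $n$ otherwise.
Two anchors are never consecutive.
Finally, an anchor sees in $\Phi$ every color of $C$ in its trace, and it is $\Phi$-typical.
\end{proof}

\subsection{Balanced cuts}

\begin{lemma}\label{lem:separator}
Let $B\subseteq[k]$ with $|B|\ge2$, and let $\sigma$ be a probability measure on $[k]$.
Let $\Phi$ be a filter of width $h$ such that $\sigma(\tr(v))<\delta$ for every vertex $v$ of every domain.
Then there are a filter $\Phi'=\Phi+Y$, whose rank is larger by $O((h+1)^2)$, and a set $X\subseteq[k]$ with $\sigma(X)\le\varepsilon$, such that each component of $\Gamma(\Phi')-X$ has at most $|B|/2$ colors of $B$.
\end{lemma}
\begin{proof}
We try to build a chain.
Put $\Phi_0=\Phi$.
At stage $a\ge1$, let $\Psi_a$ be $\Phi_{a-1}$ plus the vertices of $Q_1,\dots,Q_{a-2}$, and let $X_a$ be the union of the traces of these vertices.
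Let $\Phi_a$ be an anchoring of $\Psi_a$ on $[k]\setminus X_a$, given by Lemma~\ref{lem:anchor}.
If no component of $\Gamma(\Phi_a)-X_a$ has more than $|B|/2$ colors of $B$, stop.

Otherwise let $C_a$ be that component.
It has at least two colors, so their domains are infinite.
Choose $w_a\in C_a$ and a blob $z_a\subseteq D_{w_a}(\Phi_a)$.
If $a\ge2$, then $C_a\subseteq C_{a-1}$.
In that case let $Q_{a-1}$ consist of $z_{a-1}$ and a route from $w_{a-1}$ to $w_a$ for the anchoring $\Phi_{a-1}$.
The first blob of this route is complete to $z_{a-1}$, and the last one is complete to $z_a$.

Every blob of $Q_a$ lies in some $D_j(\Psi_a)$ with $j\notin X_a$.
So it is anticomplete to the blobs of $Q_1,\dots,Q_{a-2}$, and the sets $Q_a$ form a chain.
By Lemma~\ref{lem:chain}, we stop at some stage $a\le\ell+1$.
Then $\sigma(X_a)\le\ell^2\tau\delta=\varepsilon$, and we take $\Phi'=\Phi_a$ and $X=X_a$.
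\end{proof}

We now dispense with the set $X$.

\begin{lemma}\label{lem:bisect}
Every $B\subseteq[k]$ with $|B|\ge2$ has a partition into two parts of size at most $2|B|/3$, and a filter $\Phi_B$ of width $O(\log k)$ and rank $O(\log^3k)$, such that no edge of $\Gamma(\Phi_B)$ joins the two parts.
\end{lemma}
\begin{proof}
Start with the empty filter and perform $n=\lceil8(\ell+1)\log k\rceil$ rounds.
In round $r$, a color lying in exactly $d$ of the sets $X_1,\dots,X_{r-1}$ has weight $2^d$.
Let $\sigma$ be proportional to these weights.
Apply Lemmas~\ref{lem:light} and~\ref{lem:separator} to the current filter, obtaining a new filter and a set $X_r$.
Each round multiplies the total weight by at most $1+\varepsilon$.
So every color lies in at most
\[\log k+2\varepsilon n\le\frac{n}{4(\ell+1)}\]
of the sets $X_r$.

Let $\Phi$ be the last filter, and $\Phi_B$ an anchoring of $\Phi$ on $[k]$ given by Lemma~\ref{lem:anchor}.
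Its width and rank are as claimed.
Let $C$ be a component of $\Gamma(\Phi_B)$ with at least two colors, and fix $i\in C$.
By Lemma~\ref{lem:route}(b), each $i'\in C\cap B$ is joined to $i$ by a path of $\Gamma(\Phi)$ on at most $\ell+1$ colors.
This path avoids $X_r$ for at least $3n/4$ values of $r$.
For each $r$, at most $|B|/2$ of these paths avoid $X_r$.
Hence $|C\cap B|\le2|B|/3$.
The same bound is trivial when $|C|=1$.

If some component has at least $|B|/3$ colors of $B$, these colors form the first part.
Otherwise gather components until their union first has at least $|B|/3$ colors of $B$.
\end{proof}

\begin{theorem}\label{thm:layout}
There are a linear order $\prec$ on $[k]$ and, for each color $j$, a filter $\Phi^j$ of width $O(\log^2k)$ and rank $O(\log^4k)$, such that $\Gamma(\Phi^j)$ has no edge $ii'$ with $i\prec j\preceq i'$.
\end{theorem}
\begin{proof}
Split $[k]$ recursively by Lemma~\ref{lem:bisect}, and order the leaves of the resulting tree from left to right.
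Let $\Phi^j$ be the union of the filters $\Phi_B$ over the $O(\log k)$ internal nodes $B$ containing $j$.
If $i\prec j\preceq i'$, then the lowest common ancestor of $i$ and $i'$ contains $j$, and its partition separates $i$ from $i'$.
\end{proof}

\section{Short descriptions in $P_\ell(t)$-free graphs}\label{sec:description}

We prove Theorem~\ref{thm:description} for the order $\prec$ of Theorem~\ref{thm:layout}.
Fix an initial segment $B$ and a set $\M$ as in the statement.
Let $h=O(\log^2k)$ be a positive upper bound on the widths of the filters $\Phi^j$, and let $\Phi^\infty$ be the empty filter.

The plan is to peel layers of colors off $B$, each attached to an earlier layer.
Theorem~\ref{thm:game} bounds the branching of the resulting tree, and Lemma~\ref{lem:chain} bounds its depth.
We then recover $S_B$ from the inside out.

\subparagraph*{Layers and links.}
After step $b$ we have a set $A_b\subseteq B$ of \emph{active} colors, a finite vertex set $W_b$, and a partition of $[k]\setminus A_b$ into possibly empty \emph{layers} $L_0,\dots,L_b$.
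The sets $A_b$ decrease and the sets $W_b$ increase.
Layer $L_a$ comes with a filter $\Phi_a$ of width at most $h$ such that
\begin{equation}\label{eq:layer}
Z(\Phi_a)\subseteq W_a\quad\text{and}\quad\Gamma(\Phi_a)\text{ has no edge between }L_a\text{ and }A_a.
\end{equation}
When a layer is created, we start a new game on each family of its filter.
Every set named by Prover is immediately added to the current set $W$.

Initially $A_0=B$ and $L_0=[k]\setminus B$.
We take $\Phi_0=\Phi^j$, where $j$ is the first color outside $B$ (and $j=\infty$ if there is none).
The set $W_0$ consists of $Z(\Phi_0)$ and Prover's opening sets.

For a finite set $W\supseteq W_b$, a \emph{link for $(A_b,W)$} is a triple $(i,K,j)$ such that:
\begin{itemize}
\item $i\in A_b$, and $j\in L_a$ for some $a\le b$,
\item $K$ is an infinite uniform clique of vertices with the type of $s_i$ over $W$, and
\item every blob of $K$ sees $j$ in $\Phi_a$.
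\end{itemize}
The trace of $K$ then belongs to a family of $\Phi_a$.
Otherwise $K\subseteq D_i(\Phi_a)$ would give an arc $i\to j$, against~\eqref{eq:layer}.

\subparagraph*{One step.}
At step $b\ge1$, we stop if there is no link for $(A_{b-1},W_{b-1})$.
Otherwise we choose a link $(i,K,j)$ for which the $\prec$-first color $f_b$ of $\tr(K)\cap A_{b-1}$ is as late as possible.
Here $f_b=\infty$, which is later than every color, if the intersection is empty.
Let $L_a$ be the layer of $j$.
We call $a$ the \emph{parent} of $b$.
Starting from $W=W_{b-1}$, we do the following.

\begin{enumerate}
\item Choose a blob $x_b\subseteq K$.
Spoiler plays it in one of the games of layer $a$ whose family contains $\tr(K)$.

\item If $a=0$, let $Q_b=\{x_b\}$.
Otherwise $D_j(\Phi_a)$ is infinite, so by item~4 of step $a$ there is a route, for the anchoring $\Phi_a$, from $j$ to some $j'\in L_a\cap\tr(x_a)$.
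Let $Q_b$ consist of $x_b$, a $\Phi_a$-typical blob of color $j$ complete to $x_b$, this route, and a $\Phi_a$-typical blob of color $j'$.
Consecutive blobs in this list are complete.
The last one is complete to $x_a$, because $x_a\subseteq Z(\Phi_a)$.

\item Add to $W$ the vertices of $Q_b$.
Add also $s_c$ for each $c\in A_{b-1}$ in the trace of a blob of $Q_b\setminus\{x_b\}$.

\item Let $\Phi_b$ be an anchoring of $\Phi^{f_b}+W$ on $A_{b-1}$, given by Lemma~\ref{lem:anchor}, and add $Z(\Phi_b)$ to $W$.
Let $L_b$ be the union of $\tr(x_b)\cap A_{b-1}$ and all components of the associated graph $\Gamma^+$ that meet $\tr(x_b)$.
Put $A_b=A_{b-1}\setminus L_b$, start the games of the new layer, and let $W_b$ be the resulting set $W$.
\end{enumerate}

Property~\eqref{eq:layer} holds for $b$ by construction.
The move in item~1 is legal.
Indeed, the active color $i$ is in the trace of none of $x_1,\dots,x_{b-1}$, so $s_i$ witnesses that $x_b$ survives.

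If $f_b=\infty$, then $L_b$ is empty.
Otherwise, by Lemma~\ref{lem:route}(b), every color of $L_b$ is connected in $\Gamma(\Phi^{f_b})$ to a color of $\tr(x_b)\cap A_{b-1}$.
So Theorem~\ref{thm:layout} gives
\begin{equation}\label{eq:prefix}
\{c\in A_{b-1}:c\prec f_b\}\subseteq A_b.
\end{equation}

\begin{lemma}\label{lem:stepcost}
Each step increases $\rho(W)$ by $O(\log^4k)$.
\end{lemma}
\begin{proof}
Only the vertices $s_c$ of item~3 need an argument.
Let $c\in A_{b-1}\subseteq A_a$ lie in the trace of $z\in Q_b\setminus\{x_b\}$.
If $z$ is an anchor, then $D_c(\Phi_a)$ is finite, since otherwise $c$ would be in $L_a$.
If not, then $z$ is $\Phi_a$-typical of a color in $L_a$, and by~\eqref{eq:layer} it does not see $c$.
In both cases $D_c(\Phi_a+z)$ is finite.
So all but finitely many vertices with the type of $s_c$ over $Z(\Phi_a)\cup z$ have their trace in a family of $\Phi_a$.
By Lemma~\ref{lem:replay} with $\M=\emptyset$, all these vertices $s_c$ together increase the rank by $O(h)$.
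\end{proof}

\begin{lemma}\label{lem:steps}
The process stops after $n=O(h^{\ell-1})$ steps.
\end{lemma}
\begin{proof}
Each child of $a$ is a move in one of at most $h$ games, so $a$ has at most $qh$ children.
It suffices to show that there are no steps $b_1<\dots<b_\ell$, each being the parent of the next.

After step $b$, the set $W_b$ contains the vertices of $Q_1,\dots,Q_b$.
It also contains $s_c$ for every active color $c$ in one of their traces.
Consider a blob whose vertices have the type of $s_c$ over $W_b$, with $c\in A_b$.
A blob has more than one vertex, so $s_c\notin W_b$.
Hence this blob is anticomplete to all blobs of $Q_1,\dots,Q_b$.

Let $b$ have parent $a\ge1$.
Each blob of $Q_b$ consists of vertices with the type of some $s_c$ over $W_{a-1}$, where $c\in A_{a-1}$.
So it is anticomplete to the blobs of $Q_1,\dots,Q_{a-1}$.
Moreover $Q_b$ has at most $\ell+2$ blobs and connects $x_b$ to $x_a$.
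Thus $Q_{b_1},\dots,Q_{b_\ell}$ would be a chain, contradicting Lemma~\ref{lem:chain}.
\end{proof}

\subparagraph*{When there is no link.}
This is the only place where we use $\M$ and the fact that $S$ is lexicographically first.

\begin{lemma}\label{lem:nolink}
Let $W\supseteq W_b$ be finite, and suppose that there is no link for $(A_b,W)$.
Then $S_{A_b}\subseteq\cl_\M(W\cup W')$ for some $W'$ of size $O(h(b+1))$.
\end{lemma}
\begin{proof}
Write $A=A_b$.
We define points $p_1,p_2,\dots$ of $S$.
Suppose that $p_1,\dots,p_{u-1}$ are defined, and let $Z=W\cup\{p_1,\dots,p_{u-1}\}$.
If $S_A\subseteq\cl_\M(Z)$, stop.

Otherwise, for each $r$, let $I_r$ be the first member of $\M$ on $A$ with the type of $S_A$ over $Z^{(r)}$.
It lies in $Z^{(r+1)}$, so it differs from $S_A$ and precedes it.
Replacing $S_A$ by $I_r$ in $S$ cannot give a solution.
So for some $i\in A$ and $j\notin A$, the $i$-th vertex $v_r$ of $I_r$ is equal or adjacent to $s_j$.
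Since $v_r$ has the type of $s_i$ over $Z^{(r)}$, neither $v_r$ nor $s_j$ is in $Z^{(r)}$.
In particular the vertices $v_r$ are distinct.

Infinitely many of them share the pair $(i,j)$ and form a uniform clique $K\subseteq\cl_\M(Z)$.
Then $s_j\notin\cl_\M(Z)$, and $K$ is complete to $s_j$.
Let $L_a$ be the layer of $j$.
As $(i,K,j)$ is not a link, some blob $x\subseteq K$ does not see $j$ in $\Phi_a$.
Put $p_u=s_j$ and $V_u=Z(\Phi_a)\cup x$.
All but finitely many vertices with the type of $p_u$ over $V_u$ have their trace in a family of $\Phi_a$.

The points $p_u$ are distinct, so the construction stops.
We conclude by Lemma~\ref{lem:replay}, applied to the at most $h(b+1)$ families of $\Phi_0,\dots,\Phi_b$.
\end{proof}

\subparagraph*{Recovering the layers.}
Let $W^*$ be $W_n$ together with the vertices $s_{f_b}$ for all $b$ with $f_b\ne\infty$.
By Lemma~\ref{lem:stepcost}, $\rho(W^*)=O((n+1)\log^4k)$.
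The process has stopped, so there is no link for $(A_n,W^*)$.
By Lemma~\ref{lem:nolink}, $O(h(n+1))$ further guesses put $S_{A_n}$ in the closure.

Now let $b=n,n-1,\dots,1$, and suppose that $S_{A_b}$ is in the closure.
If $f_b=\infty$, then $A_{b-1}=A_b$.
Otherwise, suppose that $(i,K,j)$ is a link for $(A_{b-1},W^*\cup S_{A_b})$.
It was also a link at step $b$.
The trace of $K$ avoids $A_b$ and $f_b$.
By~\eqref{eq:prefix}, every color of $\tr(K)\cap A_{b-1}$ comes after $f_b$, which contradicts the choice made at step $b$.
So there is no such link.
By Lemma~\ref{lem:nolink}, $O(h(n+1))$ further guesses put $S_{A_{b-1}}$ in the closure.

In the end $S_B=S_{A_0}$ lies in $\cl_\M(Z)$ for a set $Z$ of size
\[O\bigl((n+1)\log^4k+h(n+1)^2\bigr).\]
By Lemma~\ref{lem:steps} and $h=O(\log^2k)$, this is $O(\log^{4\ell}k)$.
This proves Theorem~\ref{thm:description}, and with it Theorem~\ref{thm:main}.\qed

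\begin{thebibliography}{99}
\small
\bibitem{Ale82} V.~E. Alekseev. The effect of local constraints on the complexity of determination of the graph independence number. \emph{Combinatorial-Algebraic Methods in Applied Mathematics}, 3--13, 1982.
\bibitem{Ale91} V.~E. Alekseev. On the number of maximal independent sets in graphs from hereditary classes. \emph{Combinatorial-Algebraic Methods in Discrete Optimization}, 5--8, 1991.
\bibitem{BBCTW} \'E. Bonnet, N. Bousquet, P. Charbit, S. Thomass\'e, and R. Watrigant. Parameterized complexity of Independent Set in $H$-free graphs. \emph{IPEC 2018}. arXiv:1810.04620.
\bibitem{BBTW} \'E. Bonnet, N. Bousquet, S. Thomass\'e, and R. Watrigant. When Maximum Stable Set can be solved in FPT time. \emph{ISAAC 2019}, 49:1--49:22. arXiv:1909.08426.
\bibitem{CHKX} J. Chen, X. Huang, I.~A. Kanj, and G. Xia. Strong computational lower bounds via parameterized complexity. \emph{J. Comput. Syst. Sci.}, 72(8):1346--1367, 2006.
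\bibitem{CCLMS} M. Chudnovsky, J. Codsi, D. Lokshtanov, M. Milani\v{c}, and V. Sivashankar. Tree independence number V. Walls and claws. arXiv:2501.14658, 2025.
\bibitem{CR} M. Chudnovsky and P. Rz\k{a}\.zewski. Max Weight Independent Set in graphs with no long claws nor large induced bicliques. arXiv:2611.00411, 2026.
\bibitem{Cygan} M. Cygan, F.~V. Fomin, \L. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, and S. Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.
\bibitem{DMS} J. Dreier, N. M\"ahlmann, and S. Siebertz. The parameterized complexity of Independent Set and more when excluding a half-graph, co-matching, or matching. arXiv:2602.07606, 2026.
\bibitem{FPST} G. Fabia\'nski, M. Pilipczuk, S. Siebertz, and S. Toru\'nczyk. Progressive algorithms for domination and independence. \emph{STACS 2019}.
\bibitem{Farber} M. Farber. On diameters and radii of bridged graphs. \emph{Discrete Math.}, 73(3):249--260, 1989.
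\bibitem{GL} P. Gartland and D. Lokshtanov. Independent Set on $P_k$-free graphs in quasi-polynomial time. \emph{FOCS 2020}. arXiv:2005.00690.
\bibitem{GLMPPR} P. Gartland, D. Lokshtanov, T. Masa\v{r}\'ik, M. Pilipczuk, M. Pilipczuk, and P. Rz\k{a}\.zewski. Maximum Weight Independent Set in graphs with no long claws in quasi-polynomial time. \emph{STOC 2024}. arXiv:2305.15738.
\bibitem{GRS} R.~L. Graham, B.~L. Rothschild, and J.~H. Spencer. \emph{Ramsey Theory}. Wiley, second edition, 1990.
\bibitem{Gyarfas} A. Gy\'arf\'as. Problems from the world surrounding perfect graphs. \emph{Zastos. Mat.}, 19:413--441, 1987.
\bibitem{Hodges} W. Hodges. \emph{Model Theory}. Cambridge University Press, 1993.
\bibitem{PPR} M. Pilipczuk, M. Pilipczuk, and P. Rz\k{a}\.zewski. Quasi-polynomial-time algorithm for Independent Set in $P_t$-free graphs via shrinking the space of induced paths. \emph{SOSA 2021}. arXiv:2009.13494.
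\end{thebibliography}

\end{document}
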